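\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bQ{\mathbf{Q}}
\def\bR{\mathbb{R}}

\begin{document}

\title[Semipolar sets without a reference measure]{On semipolar sets of a right process without a reference measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dellacherie proved in 1969 that, for a Markov process with a reference measure, a set is semipolar exactly when the paths visit it only countably often. We prove this for every analytic set and every Borel right process, with no reference measure and no exceptional starting points. It follows that an analytic set is either covered by countably many Borel thin sets or contains a non-empty finely perfect set. We apply the result to the restriction of a right process outside a negligible Borel set: the restriction can be realized with only countably many right discontinuities if and only if that set is semipolar. The measurability assumptions are sharp. For Brownian motion on the infinite-dimensional torus we construct a coanalytic, nearly Borel set which is visited only countably often and is not semipolar. Consequently, Dellacherie's theorem fails for Borel sets of a right process on a Radon space, and the Cantor--Bendixson theorem fails for the fine topology.
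\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Beznea, C\^impean and R\"ockner \cite{BCR22} showed that a strong Feller semigroup may lose its regular realizations when one deletes a set that the process avoids at each fixed time. Li and R\"ockner \cite{LR23} then determined which negligible sets can be deleted from a right process: they are the sets that the paths do not meet. Using a set of Salisbury \cite{Sa87}, they also drew attention to a gap between two ways of being small. A universally measurable set may be avoided by the paths under every initial law and yet lie in no Borel polar set. Behind their work lies a basic question. When does smallness along the paths, tested one initial law at a time, amount to smallness in the sense of potential theory?

This article answers the question for \emph{semipolar} sets, that is, for sets covered by countably many thin sets. They are the natural exceptional sets of non-symmetric potential theory, and they need not be polar even for a driftless subordinator \cite{Su26}. A semipolar set is almost surely visited only countably often \cite[II.3]{BG68}. Dellacherie \cite{De69} proved the converse under Meyer's hypothesis (L), the existence of a reference measure. This hypothesis excludes infinite-dimensional Brownian motion, L\'evy processes with singular resolvent, and many degenerate diffusions. Without (L), the known result is relative to a fixed measure $\mu$: a set visited countably often $\bP^\mu$-a.s.\ is the union of a semipolar set and a $\mu$-polar set; see \cite{Az72,De88} and \cite[(5.41)]{Ge10}. The remainder depends on $\mu$, and to our knowledge it has not been decided whether it can be removed. We consider three questions.
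\begin{itemize}
\item[(1)] For an arbitrary Borel right process, is a Borel set semipolar as soon as it is visited countably often from every starting point?
\item[(2)] If a negligible but non-polar set is deleted, how much right continuity can a realization of the restricted semigroup retain?
\item[(3)] Does the answer to (1) persist for nearly Borel sets, or for the right processes on Radon spaces considered in \cite{Sh88,LR23}?
\end{itemize}

Some comments on topology and measurability explain the difficulty. The obvious way to decompose a set is to remove its irregular points repeatedly. This may never start: for uniform motion on $\bR$, every point is regular for the rationals. It may also never stop, since without a reference measure nothing evidently bounds the length of a transfinite iteration. We deal with the first problem by giving the set a finer Polish topology. The visits of a path then form a countable \emph{closed} subset of a Polish space. We deal with the second by the boundedness theorem of descriptive set theory, which bounds the Cantor--Bendixson ranks of all these closed sets at once. Derivations and boundedness are classical tools, for which see \cite{De77} and \cite{Ke95}. The facts we need are stated in Appendix~\ref{APP}.

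Theorem~\ref{MAIN}, the main result, answers (1) affirmatively, even for analytic sets. The thin sets can be chosen Borel, and semipolarity can be tested on compact subsets. Theorem~\ref{RES} answers (2): countably many right discontinuities suffice exactly when the deleted set is semipolar. The case of no discontinuities, which corresponds to polar sets, is that of \cite{LR23}.

The answer to (3) is negative, already for a symmetric Feller diffusion on a compact group; see Theorem~\ref{CEX} and its corollaries. In particular, Theorem~\ref{MAIN} is not a formal consequence of the results relative to $\mu$, because those apply to the set in our example for every $\mu$. The example needs no additional axiom of set theory. It adapts the diagonal argument behind Kurepa's theorem that the tree of well-ordered sets of rationals is not a countable union of antichains \cite{Ku56,To84}. It also uses two known features of infinite products. Elapsed time can be read from infinitely many independent coordinates, as in \cite{Fi14}, and laws may become absolutely continuous only after a positive time, as in \cite{Be76}.

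\section{Semipolar sets of a Borel right process}\label{SEC2}

Let $X=(\Omega,\cF,\cF_t,X_t,\theta_t,\bP^x)$ be a Borel right process on a Lusin topological space $E$, with Borel $\sigma$-algebra $\cE$, transition function $(P_t)$ and resolvent $(U^\alpha)$. The cemetery, if there is one, is counted as a point of $E$. ``Almost surely'' means $\bP^x$-a.s.\ for every $x$. For $A\subset E$ put
\[
M(A):=\{t\geq0:X_t\in A\},\qquad T_A:=\inf\{t>0:X_t\in A\}.
\]
Besides the strong Markov property, we use the following standard facts \cite{BG68,Ge75,Sh88}. Every $\alpha$-excessive function is nearly Borel, and is a.s.\ right continuous along the paths. If $A$ is nearly Borel, then it is universally measurable, $T_A$ is a stopping time, and $\varphi_A(x):=\bE^xe^{-T_A}$ is $1$-excessive. The set of points regular for $A$ is $A^r:=\{\varphi_A=1\}$.

\begin{definition}
\begin{itemize}
\item[(1)] A nearly Borel set $A$ is \emph{polar} if $\varphi_A=0$, \emph{thin} if $A^r=\emptyset$, \emph{finely closed} if $A^r\subset A$, and \emph{finely perfect} if $A^r=A$.
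\item[(2)] A set is \emph{semipolar} if it is contained in a countable union of thin sets.
\item[(3)] A set $B$ is \emph{countably visited} if $M(B)$ is a.s.\ countable.
\item[(4)] A $\sigma$-finite measure $m$ is a \emph{reference measure} if $U^1(x,\cdot)\ll m$ for every $x$.
\end{itemize}
\end{definition}

The first lemma collects classical observations in the form needed below.

\begin{lemma}\label{LM1}
Let $A$ be nearly Borel.
\begin{itemize}
\item[(1)] For $0\leq c<1$, the set $A_c:=A\cap\{\varphi_A\leq c\}$ satisfies
\[
\bE^x\sum_{t\in M(A_c)}e^{-t}\leq \frac1{1-c},\qquad x\in E.
\]
In particular, every semipolar set is countably visited.
\item[(2)] Almost surely, every open interval in $(0,\infty)$ that meets $M(A^r)$ contains infinitely many points of $M(A)$.
\item[(3)] If $A$ is finely perfect and $x\in A$, then $M(A)$ is $\bP^x$-a.s.\ uncountable.
\end{itemize}
\end{lemma}
\begin{proof}
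(1) Let $S_1:=\inf M(A_c)$ and $S_{n+1}:=S_n+T_{A_c}\circ\theta_{S_n}$. By right continuity, $\varphi_A(X_{S_n})\leq c$ on $\{S_n<\infty\}$. Since $\varphi_{A_c}\leq\varphi_A$, the strong Markov property gives $\bE^xe^{-S_n}\leq c^{n-1}$. Hence $S_n\to\infty$, every point of $M(A_c)$ is one of the $S_n$, and the estimate follows. A thin set $A$ is the union of the sets $A_{1-1/k}$, $k\geq1$.

(2) It suffices to treat one interval $(a,b)$ with rational endpoints. Let $S:=\inf\{t>a:X_t\in A^r\}$. On $\{S<b\}$ we have $\varphi_A(X_S)=1$ by right continuity, and so $T_A\circ\theta_S=0$ a.s. Thus $M(A)\cap(S,b)$ is infinite.

(3) Under $\bP^x$, the set $M:=M(A)\cap(0,\infty)$ is non-empty, and by (2) it has no isolated points. Its closure $\bar M$ in $(0,\infty)$ is therefore uncountable. Since $A=\{\varphi_A=1\}$, the set $M$ contains the positive limits of its decreasing sequences. Each point of $\bar M\setminus M$ is thus the left endpoint of a component of $(0,\infty)\setminus\bar M$, and there are only countably many such points.
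\end{proof}

Next we transfer the process to a Polish path space. Choose continuous functions $f_n:E\to[0,1]$ that separate points, and define
\[
\kappa:E\to K:=[0,1]^{\mathbb N\times\mathbb N},\qquad \kappa(x):=\big(\alpha U^\alpha f_n(x)\big)_{\alpha,n\geq1}.
\]
This map is Borel, and it is injective because $\alpha U^\alpha f_n\to f_n$ pointwise. Each process $e^{-\alpha t}U^\alpha f_n(X_t)$ is a bounded right continuous supermartingale, so $\kappa(X)$ is a.s.\ c\`adl\`ag in $K$. By (A1) we may identify the measurable space $E$ with the Borel subset $\kappa(E)$ of $K$.

Let $W$ be the Skorokhod space of c\`adl\`ag paths in $K$, with the convention $w(0-):=w(0)$. It is Polish, and the maps $(w,t)\mapsto w(t)$ and $(w,t)\mapsto w(t-)$ are Borel. The law $\bQ^x$ of $\kappa(X)$ under $\bP^x$ is a Borel function of $x\in E$. For $A\subset K$ put
\[
W_A:=\{w\in W: w(t)\in A\text{ for uncountably many }t\}.
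\]
If $A$ is analytic, then so is $W_A$ by (A2). Hence an analytic set $A\subset E$ is countably visited if and only if $\bQ^x(W_A)=0$ for all $x\in E$.

For a closed subset $C$ of a Polish space, $C^{(\xi)}$ denotes the $\xi$-th Cantor--Bendixson derivative. Thus $C^{(0)}=C$, the set $C^{(\xi+1)}$ consists of the non-isolated points of $C^{(\xi)}$, and intersections are taken at limit ordinals. The next lemma goes back to Lusin; we include a proof.

\begin{lemma}\label{LM2}
Let $G$ be a standard Borel space, $Y$ a Polish space, and $\Gamma\subset G\times Y$ a Borel set whose sections $\Gamma_w$ are closed and countable. Then there is a countable ordinal $\xi$ such that $\Gamma_w^{(\xi)}=\emptyset$ for all $w\in G$.
\end{lemma}
\begin{proof}
Fix a complete metric and a countable base on $Y$. Consider the pairs $(w,\cU)$ in which $\cU$ is a non-empty finite family of pairwise disjoint basic open sets, each meeting $\Gamma_w$. Write $(w,\cU')\prec(w,\cU)$ if every member of $\cU$ contains the closures of two members of $\cU'$, and all members of $\cU'$ have diameter at most $1/\#\cU'$. This relation is analytic. An infinite descending sequence would give a Cantor scheme of open sets meeting $\Gamma_w$, with diameters tending to zero. The closed set $\Gamma_w$ would then be uncountable. So $\prec$ is well-founded, and by (A7) its rank function is strictly bounded by a countable ordinal $\xi$.

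We claim that $(w,\cU)$ has rank at least $\eta$ whenever every member of $\cU$ meets $\Gamma_w^{(\eta)}$. The cases of $\eta=0$ and of limit ordinals are immediate. If every member meets $\Gamma_w^{(\eta+1)}$, then every member contains two points of $\Gamma_w^{(\eta)}$. Small basic neighbourhoods of these points form a family $\cU'$ with $(w,\cU')\prec(w,\cU)$, and $(w,\cU')$ has rank at least $\eta$ by induction. This proves the claim. If $\Gamma_w^{(\xi)}$ were non-empty, one basic set meeting it would give a pair of rank at least $\xi$, which is impossible.
\end{proof}

We can now state the main result. Its substance is the implication from (ii) to (iii). Once that is known, the last three conditions are obtained by classical arguments.

\begin{theorem}\label{MAIN}
Let $X$ be a Borel right process on a Lusin space $E$, and let $B\subset E$ be analytic. The following are equivalent:
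\begin{itemize}
\item[(i)] $B$ is semipolar.
\item[(ii)] $B$ is countably visited.
\item[(iii)] There is a Borel function $f\geq0$, strictly positive on $B$, such that
\[
\bE^x\sum_{t\geq0}e^{-t}f(X_t)\leq1,\qquad x\in E.
\]
\item[(iv)] Every compact subset of $B$ is semipolar.
\item[(v)] $\nu(B)=0$ for every finite measure $\nu$ that charges no Borel semipolar set.
\item[(vi)] $B$ contains no non-empty finely perfect set.
\end{itemize}
In this case $B$ is covered by countably many Borel thin sets, each of which is a.s.\ visited finitely often in every bounded time interval.
\end{theorem}
\begin{proof}
Under (iii), the sets $\{f>1/n\}$ have the property in the last sentence. Thus (iii) implies (i), and (i) implies (ii) by Lemma~\ref{LM1}(1). We prove in four steps that (ii) implies (iii).

\smallskip
\emph{Step 1: reduction to a Borel set and a Borel family of paths.}
Let $\Phi$ be the class of sets $A\subset K$ such that $W_A$ is $\bQ^x$-null for every $x\in E$. We check that $\Phi$ satisfies the hypothesis of (A4). Let $Y$ be Polish and $A\subset Y\times K$ analytic. By (A2), the set $\{(y,w):w\in W_{A_y}\}$ is analytic. By (A3), so is
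\[
\{(y,x)\in Y\times E:\bQ^x(W_{A_y})>0\}.
\]
The projection of this set on $Y$ is $\{y:A_y\notin\Phi\}$, which is therefore analytic. By (A4), $B$ is contained in a Borel member of $\Phi$. Intersecting that member with $E$, we may assume from now on that $B$ is Borel.

Again by (A3), the class of subsets of $W$ that are null for every $\bQ^x$ satisfies the hypothesis of (A4). It contains the analytic set $W_B$. Hence there is a Borel set $G\subset W\setminus W_B$ with
\begin{equation}\label{eq:G}
\bQ^x(G)=1,\qquad x\in E.
\end{equation}

\smallskip
\emph{Step 2: for every Borel set $A\subset B$, the function $\varphi_A$ is Borel.}
For $r>0$, the Borel set
\[
\{(w,t):w\in G,\ 0<t<r,\ w(t)\in A\}
\]
has countable sections over $G$. By (A5) its projection on $G$ is Borel. So the hitting time of $A$ is a Borel function on $G$, and the assertion follows from \eqref{eq:G}. In particular, $A^r$ and the sets $A_c$ of Lemma~\ref{LM1}(1) are Borel.

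\smallskip
\emph{Step 3: a derivation.}
By (A6), there is a Polish topology $\tau$ on $B$ which is finer than the topology induced by $K$ and has the same Borel sets. Let $\cV$ be a countable base of $\tau$. For countable ordinals $\eta$ define $B_0:=B$,
\begin{equation}\label{eq:der}
B_{\eta+1}:=B_\eta\setminus\bigcup_{V\in\cV}\Big((B_\eta\cap V)\setminus(B_\eta\cap V)^r\Big),
\end{equation}
and take intersections at limit ordinals. By Step~2, all these sets are Borel. Call a Borel set $A$ \emph{admissible} if
\[
\sup_{x\in E}\bE^x\sum_{t\in M(A)}e^{-t}<\infty.
\]
For Borel $A\subset B$, the set $A\setminus A^r$ is the union of the admissible sets $A_{1-1/k}$, $k\geq1$. Therefore, for every countable $\xi$, the set
\[
B\setminus B_\xi=\bigcup_{\eta<\xi}(B_\eta\setminus B_{\eta+1})
\]
is a countable union of admissible sets.

\smallskip
\emph{Step 4: $B_\xi$ is polar for some countable $\xi$.}
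Let $Y:=[0,\infty)\times(B,\tau)$, which is a Polish space. For $w\in G$ put
\[
\Gamma_w:=\{(t,y)\in Y: y=w(t)\text{ or }y=w(t-)\}.
\]
The set $\{(t,y):y\in\{w(t),w(t-)\}\}$ is closed in $[0,\infty)\times K$, since $w$ is c\`adl\`ag. Hence $\Gamma_w$ is closed in $Y$. It is countable, because $w\notin W_B$ and $w$ has only countably many jumps. The $\Gamma_w$ are the sections of a Borel subset of $G\times Y$. Lemma~\ref{LM2} thus gives a countable $\xi$ such that
\begin{equation}\label{eq:rank}
\Gamma_w^{(\xi)}=\emptyset,\qquad w\in G.
\end{equation}

Write $\Gamma_X$ for $\Gamma_w$ evaluated at the path $w=\kappa(X)$, which a.s.\ lies in $G$. We claim that for each countable $\eta$, almost surely,
\begin{equation}\label{eq:cmp}
t>0,\ X_t\in B_\eta\quad\Longrightarrow\quad (t,X_t)\in\Gamma_X^{(\eta)}.
\end{equation}
This is clear for $\eta=0$. It passes to countable limit ordinals, since only countably many null sets are involved.

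Suppose it holds for $\eta$. Fix a path for which \eqref{eq:cmp} holds, and for which Lemma~\ref{LM1}(2) holds for all the sets $B_\eta\cap V$, $V\in\cV$. Let $t>0$ and $X_t\in B_{\eta+1}$. Then $(t,X_t)\in\Gamma_X^{(\eta)}$. Take any open interval $J\subset(0,\infty)$ containing $t$, and any $V\in\cV$ containing $X_t$. By \eqref{eq:der}, $X_t\in(B_\eta\cap V)^r$. So there is $s\in J\setminus\{t\}$ with $X_s\in B_\eta\cap V$. The point $(s,X_s)$ lies in $J\times V$ and, by \eqref{eq:cmp}, in $\Gamma_X^{(\eta)}$. Thus $(t,X_t)$ is not isolated in $\Gamma_X^{(\eta)}$. This proves \eqref{eq:cmp} for $\eta+1$.

By \eqref{eq:rank} and \eqref{eq:cmp}, $B_\xi$ is polar, and in particular admissible. Together with Step~3, this shows that $B$ is a union of admissible sets $A^1,A^2,\dots$. Then $f:=\sum_n\varepsilon_n1_{A^n}$ satisfies (iii) if the numbers $\varepsilon_n>0$ are small enough. Hence (i), (ii) and (iii) are equivalent.

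\smallskip
We return to an arbitrary analytic set $B$. Clearly (i) implies (iv). Next, (iv) implies (v), because $B$ is universally measurable and finite measures on $E$ are inner regular.

To see that (v) implies (ii), suppose that $\bQ^x(W_B)>0$ for some $x$. Consider the pairs $(w,\rho)$ in which $\rho$ is a diffuse probability measure on $[0,\infty)$ with $\rho\{t:w(t)\in B\}=1$. They form an analytic set by (A3). Its section at each $w\in W_B$ is non-empty by (A1). Choose a universally measurable selection $w\mapsto\rho_w$ by (A8), and put
\[
\nu(A):=\int_{W_B}\rho_w\{t:w(t)\in A\}\,\bQ^x(dw),\qquad A\in\cE.
\]
This measure has positive total mass and vanishes on Borel sets disjoint from $B$, so $\nu(B)>0$. Since each $\rho_w$ is diffuse, $\nu$ vanishes on every countably visited Borel set. Thus (v) fails.

By Lemma~\ref{LM1}(3), (ii) implies (vi). Finally, suppose that (iv) fails. By what has been proved, some compact set $C\subset B$ is not countably visited. Let
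\[
\pi:=\inf\{t>0:M(C)\cap(0,t)\text{ is uncountable}\}.
\]
By (A1) and (A2), $\pi$ is a stopping time. Since $t+\pi\circ\theta_t\downarrow\pi$ as $t\downarrow0$, the function $\psi(x):=\bE^xe^{-\pi}$ is $1$-excessive. The set $P:=\{\psi=1\}$ is therefore nearly Borel and finely closed, and $P\subset C^r\subset C$. On $\{\pi<\infty\}$ we have $\pi\circ\theta_\pi=0$, and hence $X_\pi\in P$ a.s. So $P\neq\emptyset$. If $x\in P$, then under $\bP^x$ the positive times $n^{-1}+\pi\circ\theta_{1/n}$ decrease to $0$, and $X$ lies in $P$ at those which are finite. Thus $P=P^r$, and (vi) fails.
\end{proof}

In particular, the remainder in the results relative to a measure can be removed.

\begin{corollary}
Let $B$ be analytic. Suppose that, for every initial law $\mu$, the set $B$ is the union of a semipolar set and a set that $\bP^\mu$-almost no path meets at a positive time. Then $B$ is contained in a Borel semipolar set.
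\end{corollary}
\begin{proof}
Taking Dirac measures for $\mu$ shows that $B$ is countably visited. Apply Theorem~\ref{MAIN}.
\end{proof}

\section{Restriction of a right process outside a semipolar set}

Let $X$ be as in Section~\ref{SEC2}. Let $N\in\cE$ be negligible in the sense that
\begin{equation}\label{eq:neg}
P_t(x,N)=0,\qquad t>0,\ x\in E.
\end{equation}
Equip $\tilde E:=E\setminus N$ with the subspace topology. The restriction $(\tilde P_t)$ of $(P_t)$ to $\tilde E$ is a transition function. Meyer's hypothesis (HD1) asks that it have a right continuous realization for every initial law. By \cite[Theorem~2.4 and Corollary~3.5]{LR23}, this holds if and only if $N$ is polar. We weaken the requirement as follows.

\begin{definition}
A transition function satisfies (HD1$'$) if, for every initial law, it is the transition function of a Markov process whose paths are right continuous at all but countably many times.
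\end{definition}

\begin{theorem}\label{RES}
Let $N\in\cE$ satisfy \eqref{eq:neg}. Then $(\tilde P_t)$ satisfies \textup{(HD1$'$)} if and only if $N$ is semipolar. In that case there is a Borel map $r:E\to\tilde E$, equal to the identity on $\tilde E$, such that $r(X)$ is a realization with the required property for every initial law on $\tilde E$.
\end{theorem}
\begin{proof}
Regard $E$ as a Borel subset of a compact metric space $(\hat E,d)$.

Suppose that $N$ is semipolar. By Theorem~\ref{MAIN}, it is a disjoint union of Borel sets $N_n$, each a.s.\ visited finitely often in bounded time intervals. By \eqref{eq:neg} and the right continuity of $X$, the set $\tilde E$ is dense in $E$. Fix a dense sequence in $\tilde E$. For $x\in N_n$, let $r(x)$ be its first term within distance $1/n$ of $x$, and let $r(x):=x$ on $\tilde E$.

For an initial law on $\tilde E$, the process $r(X)$ is a modification of $X$ by \eqref{eq:neg}. It is therefore Markov with transition function $(\tilde P_t)$. Discard the null set on which some $M(N_n)$ fails to be locally finite. Let $t\notin M(N)$ and $n\geq1$. The path avoids $N_1\cup\dots\cup N_n$ during some interval $(t,t+\delta)$, and there $d(r(X_s),X_s)<1/n$. Since $r(X_t)=X_t$, the path of $r(X)$ is right continuous at $t$. As $M(N)$ is countable, (HD1$'$) holds.

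Conversely, assume (HD1$'$). Let $D$ be the set of non-negative rationals. For $y\in\hat E^D$, let $C(y)$ be the set of $t\geq0$ such that the limit of $y(q)$, as $q\in D\cap(t,\infty)$ tends to $t$, exists and belongs to $N$. The relation $t\in C(y)$ is Borel. Hence $\Lambda:=\{y:C(y)\text{ is uncountable}\}$ is analytic by (A2).

Let $x\in\tilde E$, and let $Y$ be an $\tilde E$-valued realization started at $x$, as provided by (HD1$'$). A time at which $Y$ is right continuous does not belong to $C(Y|_D)$. So $Y|_D$ never lies in $\Lambda$. Now $X|_D$ has the same law under $\bP^x$, the set $\Lambda$ is universally measurable, and $C(X|_D)=M(N)$. Thus $M(N)$ is $\bP^x$-a.s.\ countable for $x\in\tilde E$. By \eqref{eq:neg} and the Markov property at the times $1/n$, the same holds for every $x\in E$. Theorem~\ref{MAIN} shows that $N$ is semipolar.
\end{proof}

\begin{example}
Let $E=\bR$ and $N=\{0\}$. For Brownian motion, $N$ is finely perfect. The restricted strong Feller semigroup of \cite{BCR22} therefore fails even (HD1$'$). For a stable subordinator with an added positive drift, \eqref{eq:neg} holds and $N$ is thin. It is not polar, because a subordinator with positive drift hits points to the right of its starting point with positive probability. The restriction then satisfies (HD1$'$) but not (HD1).
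\end{example}

\section{Semipolar sets in the universally measurable framework}

We now show that Theorem~\ref{MAIN} extends neither to coanalytic nearly Borel sets nor to Radon state spaces. Let $I$ be a countably infinite set and $E:=(\bR/2\pi\mathbb Z)^I$. Let $X$ be the process on $E$ whose coordinates are independent standard Brownian motions. It is a Feller diffusion, symmetric with respect to the Haar probability measure $m$.

\subsection{A deterministic factor}

Enumerate the rationals of $(0,1)$ without repetition as $q_1,q_2,\dots$. Partition $I$ into finite blocks $I_{j,n}$, indexed by $n\geq j\geq1$, of cardinality $N_{j,n}:=\lceil e^{q_jn^2}\rceil$. Put
\[
S_{j,n}(x):=N_{j,n}^{-1/2}\sum_{k\in I_{j,n}}\cos(nx_k),\qquad h:=\sum_{j\geq1}2^{-j}h_j,
\]
where $h_j$ is the indicator of the set $\{S_{j,n}>n\text{ for infinitely many }n\}$. Let $Z(x)$ be the complement in $(0,\infty)$ of the union of all open intervals on which $s\mapsto P_sh(x)$ is a.e.\ constant. This set is relatively closed. It misses an open interval $J\subset(0,\infty)$ exactly when
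\[
\int_J\int_J|P_sh(x)-P_uh(x)|\,ds\,du=0,
\]
which is a Borel condition on $x$. Hence $\{(x,t):t\in Z(x)\}$ is Borel.

\begin{lemma}\label{LM3}
For every $x\in E$, we have $\bP^x$-a.s.
\[
Z(X_t)=(Z(x)-t)\cap(0,\infty)\quad\text{for all }t\geq0.
\]
\end{lemma}
\begin{proof}
The function $h$ is unchanged when finitely many coordinates are altered. By Kolmogorov's zero--one law, $h(X_t)=P_th(x)$ $\bP^x$-a.s.\ for each $t$. The Markov property then gives $P_sh(X_t)=P_{t+s}h(x)$ a.s.\ for each $s$ and $t$. By Fubini's theorem, for each $t$ we have $\bP^x$-a.s.
\[
U^\alpha h(X_t)=\int_0^\infty e^{-\alpha s}P_{t+s}h(x)\,ds,\qquad\alpha=1,2,\dots.
\]
Both sides are a.s.\ right continuous in $t$, so the identity holds for all $t$ simultaneously. A bounded function is determined a.e.\ by its Laplace transform at the positive integers. Hence, a.s.\ and for all $t$, the functions $s\mapsto P_sh(X_t)$ and $s\mapsto P_{t+s}h(x)$ agree a.e.
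\end{proof}

For $A\subset\mathbb Q\cap(0,1)$ and $t\geq0$, define a product probability measure $\mu_{A,t}$ on $E$ as follows. If $k\in I_{j,n}$ and $q_j\in A$, the $k$-th coordinate has density
\[
1+e^{-n^2t/2}\cos(nx_k)
\]
with respect to the uniform law. All other coordinates are uniform. Clearly
\begin{equation}\label{eq:flow}
\mu_{A,t}P_s=\mu_{A,t+s}.
\end{equation}
The next lemma says that a point $q\in A$ is visible in the state before time $q$, and can be made to leave almost no trace at a given later time.

\begin{lemma}\label{LM4}
\begin{itemize}
\item[(1)] For $\mu_{A,t}$-a.e.\ $x$, we have $Z(x)=(\bar A-t)\cap(0,\infty)$.
\item[(2)] Let $0<t<1$, $A\subset\mathbb Q\cap(t,1)$ and $\varepsilon>0$. Every non-empty open subset of $(0,t)$ contains the closure of a non-empty open interval $J$ such that
\[
|\mu_{A\cup C,t}(T)-\mu_{A,t}(T)|\leq\varepsilon
\]
for all $C\subset\mathbb Q\cap J$ and all universally measurable $T\subset E$.
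\end{itemize}
\end{lemma}
\begin{proof}
(1) Under $\mu_{A,t}$, the variable $S_{j,n}$ has variance at most $1$. Its mean is $\frac12N_{j,n}^{1/2}e^{-n^2t/2}$ if $q_j\in A$, and $0$ otherwise. By Chebyshev's inequality and the Borel--Cantelli lemma, it a.s.\ lies within $n/2$ of its mean for all large $n$. If $q_j\in A$ and $q_j>t$, the mean eventually exceeds $2n$. In all other cases the mean is at most $1$. Therefore, $\mu_{A,t}$-a.e.,
\[
h=H_A(t):=\sum_{j:\ q_j\in A,\ q_j>t}2^{-j}.
\]
By \eqref{eq:flow} and Fubini's theorem, for $\mu_{A,t}$-a.e.\ $x$ we have $P_sh(x)=H_A(t+s)$ for a.e.\ $s$. The non-increasing function $H_A$ is a.e.\ constant on an open interval if and only if that interval misses $A$. This proves (1).

(2) Choose a non-degenerate compact interval $[a,b]$ in the given open set, and put $\delta:=t-b>0$. Given $L\geq1$, let $J\subset[a,b]$ be a non-empty open interval containing none of $q_1,\dots,q_L$. Let $C\subset\mathbb Q\cap J$. Under $\mu_{A,t}$, the coordinates in the blocks $I_{j,n}$ with $q_j\in C$ are uniform. The finite products of their densities under $\mu_{A\cup C,t}$ form a martingale, with second moments at most
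\[
\prod_{q_j\in C}\prod_{n\geq j}\Big(1+\tfrac12e^{-n^2t}\Big)^{N_{j,n}}\leq e^{\gamma_L},
\qquad \gamma_L:=\sum_{j>L}\sum_{n\geq j}e^{-\delta n^2}.
\]
Here we used $N_{j,n}\leq2e^{q_jn^2}$. The martingale converges in $L^2$ to a density $\varrho$ of $\mu_{A\cup C,t}$ with respect to $\mu_{A,t}$, and $\int(\varrho-1)^2\,d\mu_{A,t}\leq e^{\gamma_L}-1$. Since $\gamma_L\to0$, the assertion follows from the Cauchy--Schwarz inequality for large $L$.
\end{proof}

\subsection{A countably visited set that is not semipolar}

With the convention $\inf\emptyset=\infty$, define
\[
F:=\{x:\inf Z(x)=0\},\qquad E_0:=\{x:Z(x)\text{ is countable}\},\qquad B:=F\cap E_0.
\]
The set $F$ is Borel, and $E_0$ is coanalytic by (A2). By Lemma~\ref{LM3}, a path started in $E_0$ a.s.\ stays in $E_0$.

\begin{theorem}\label{CEX}
The set $B$ is coanalytic, nearly Borel, finely closed and countably visited, but it is not semipolar. More precisely, let $T_1,T_2,\dots$ be universally measurable sets covering $B$. Then there are an index $i$, a law $\mu$ carried by $B$, and positive times $s_n\downarrow0$ such that
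\begin{equation}\label{eq:io}
\bP^\mu(X_{s_n}\in T_i\text{ for infinitely many }n)>0.
\end{equation}
\end{theorem}
\begin{proof}
Let $g(x):=\inf\{t\geq0:Z(x)\cap(t,\infty)\text{ is countable}\}$. By (A2), the sets $\{g>u\}$ are analytic. Lemma~\ref{LM3} gives $P_tg=(g-t)^+$, so $g$ is excessive. Hence $E_0=\{g=0\}$ and $B$ are nearly Borel.

By the same lemma, $\bP^x$-a.s., the set $M(F)$ consists of the $t\geq0$ that are limits from the right of points of $Z(x)$, and $M(E_0)=[g(x),\infty)$. It follows that $F$, $E_0$ and $B$ are finely closed. It also follows that $\bP^x$-a.s.
\[
M(B)\subset\{g(x)\}\cup\big(Z(x)\cap(g(x),\infty)\big),
\]
and the right-hand side is countable.

It remains to prove \eqref{eq:io}, which shows that $T_i$ cannot be thin. Let $\cT$ be the family of non-empty sets $A\subset\mathbb Q\cap(0,1)$ with countable closure such that $t(A):=\inf A$ is positive and does not belong to $A$. For $A\in\cT$, the law $\mu_A:=\mu_{A,t(A)}$ is carried by $B$, by Lemma~\ref{LM4}(1). So $\cT$ is the union of the countably many families
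\[
\cT_{i,l}:=\{A\in\cT:\mu_A(T_i)>1/l\},\qquad i,l\geq1.
\]
List the pairs $(i,l)$ as $c_1,c_2,\dots$, with each pair occurring infinitely often.

We choose recursively sets $A_n\in\cT$ and non-empty open intervals $J_n$ with $\bar J_n\subset(0,t(A_n))$. Start with any such pair $A_1,J_1$. Given $A_n$ and $J_n$, put
\[
R_n:=\{A\in\cT: A=A_n\cup C\text{ for some non-empty }C\text{ with }\bar C\subset J_n\}.
\]
This family is non-empty, since $C$ may be a strictly decreasing sequence of rationals in $J_n$ with limit in $J_n$. Choose $A_{n+1}\in R_n$, and choose it in $\cT_{c_n}$ whenever $R_n\cap\cT_{c_n}\neq\emptyset$. Then $t_{n+1}:=t(A_{n+1})$ lies in $J_n$. By Lemma~\ref{LM4}(2), choose $J_{n+1}$ with $\bar J_{n+1}\subset J_n\cap(0,t_{n+1})$ such that
\begin{equation}\label{eq:tv}
|\mu_{A_{n+1}\cup C,\,t_{n+1}}(T)-\mu_{A_{n+1}}(T)|\leq1/n
\end{equation}
for all $C\subset\mathbb Q\cap J_{n+1}$ and all universally measurable $T$.

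Let $A:=\bigcup_nA_n$. The numbers $t_n$ decrease strictly to $t:=\inf A$. The point $t$ lies in every $J_n$, so it is positive, and $t\notin A$. Since $A\setminus A_n\subset J_n\subset(0,t_n)$, we have
\[
\bar A=\{t\}\cup\bigcup_n\bar A_n,
\]
which is countable. Thus $A\in\cT$. Moreover, the closure of $A\setminus A_n$ is contained in $\overline{A_{n+1}\setminus A_n}\cup\bar J_{n+1}\subset J_n$. Hence $A\in R_n$ for every $n$.

Choose $(i,l)$ with $A\in\cT_{i,l}$. Whenever $c_n=(i,l)$, the set $A$ witnesses that $R_n\cap\cT_{c_n}\neq\emptyset$, and so $A_{n+1}\in\cT_{i,l}$. Put $s_n:=t_{n+1}-t$. For these infinitely many $n$, \eqref{eq:flow} and \eqref{eq:tv} give
\[
\bP^{\mu_A}(X_{s_n}\in T_i)=\mu_{A,t_{n+1}}(T_i)\geq\frac1l-\frac1n.
\]
By Fatou's lemma, the probability in \eqref{eq:io} is at least $1/l$ for $\mu=\mu_A$.
\end{proof}

\begin{remark}
Every compact subset of $B$ is semipolar, by Theorem~\ref{MAIN}. Together with Lemma~\ref{LM1}(3), this shows that $B$ satisfies conditions (ii), (iv), (v) and (vi) of that theorem, but neither (i) nor (iii). No countably visited Borel set contains $B$.
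\end{remark}

When a reference measure exists, every finely closed nearly Borel set is the union of a finely perfect set and a semipolar set; see \cite{De69}. This Cantor--Bendixson theorem does not survive in general, even for Borel sets.

\begin{corollary}
The finely closed Borel set $F$ is not the union of a finely perfect set and a semipolar set.
\end{corollary}
\begin{proof}
Let $P\subset F$ be finely perfect. A path started at a point of $P\cap E_0$ stays in $E_0$, so all its visits to $P$ are visits to $B$. This contradicts Lemma~\ref{LM1}(3). Hence $P\cap E_0=\emptyset$, and $F\setminus P$ contains the non-semipolar set $B$.
\end{proof}

Finally, restriction turns $B$ into a Borel set at the cost of the Lusin property.

\begin{corollary}
There is a symmetric right process with continuous paths and a Borel transition function, on a Radon space, for which some countably visited Borel set is not semipolar.
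\end{corollary}
\begin{proof}
The coanalytic set $E_0$ is a Radon space. It is nearly Borel and absorbing, and $m(E_0)=1$ by Lemma~\ref{LM4}(1) with $A=\emptyset$. The restriction of a right process to an absorbing set is again a right process; see \cite[(12.30)]{Sh88} or \cite[Theorem~3.3]{LR23}. The restriction of $X$ to $E_0$ is $m$-symmetric and has continuous paths and a Borel transition function. The set $B=F\cap E_0$ is Borel in $E_0$ and countably visited. Thin sets of the restricted process are universally measurable in $E_0$, and hence in $E$. Since the law $\mu$ in \eqref{eq:io} is carried by $E_0$, countably many of them cannot cover $B$.
\end{proof}

\appendix

\section{Basics of analytic sets}\label{APP}

Let $Y$ and $Y'$ be Polish spaces, and let $A_y$ denote the section at $y$ of a set $A\subset Y\times Y'$. A set is \emph{analytic} if it is a Borel image of a Borel set, and \emph{coanalytic} if its complement is analytic. Analytic sets are stable under countable unions, countable intersections, Borel images and Borel preimages. The numbers below refer to \cite{Ke95}.

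\begin{itemize}
\item[(A1)] Analytic sets are universally measurable, and an uncountable analytic set contains a homeomorphic copy of the Cantor set. An injective Borel map sends Borel sets to Borel sets. (21.10, 29.1, 15.1.)
\item[(A2)] (Mazurkiewicz--Sierpi\'nski.) If $A\subset Y\times Y'$ is analytic, then $\{y:A_y\text{ is uncountable}\}$ is analytic. (29.19.)
\item[(A3)] (Kond\^o--Tugu\'e.) If $A\subset Y\times Y'$ is analytic and $r\in\bR$, then $\{(y,\rho):\rho(A_y)>r\}$ is analytic, where $\rho$ ranges over the Polish space of probability measures on $Y'$. (29.26.)
\item[(A4)] (First reflection theorem.) Let $\Phi$ be a class of subsets of $Y'$. Suppose that $\{y:A_y\in\Phi\}$ is coanalytic for every Polish space $Y$ and every analytic $A\subset Y\times Y'$. Then each analytic member of $\Phi$ is contained in a Borel member of $\Phi$. (35.10, in its dual form.)
\item[(A5)] (Lusin--Novikov.) A Borel subset of $Y\times Y'$ whose sections $A_y$ are all countable has a Borel projection on $Y$. (18.10.)
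\item[(A6)] A Borel subset of a Polish space carries a Polish topology which is finer than the induced topology and has the same Borel sets. (13.1.)
\item[(A7)] (Boundedness theorem.) An analytic well-founded relation on a standard Borel space has countable rank. (31.1.)
\item[(A8)] (Jankov--von Neumann.) If $A\subset Y\times Y'$ is analytic, there is a universally measurable map $u$ on its projection such that $u(y)\in A_y$ for every $y$ in that projection. (18.1.)
\end{itemize}

\end{document}
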